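\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\g}{\mathfrak g}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\W}{\mathcal W}
\newcommand{\Q}{\mathcal Q}
\newcommand{\D}{\mathcal D}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\eop}{\hfill$\Box$\medskip}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Holomorphic Bundles and Operators with Polynomial Coefficients:}
\centerline{\bf Arbitrary spectral curves and varieties}

\vspace{0.3cm}
Fix a field $F$ of characteristic zero, a smooth projective geometrically connected curve $\Gamma$ of genus $g$ over $F$, a point $P_0\in\Gamma(F)$, and a rational function $z=k^{-1}$ with a simple zero at $P_0$. Write $A=A(\Gamma,P_0)$ for the ring of functions regular outside $P_0$, and $\D(A)$ for the ring of differential operators on $\Gamma\setminus P_0$. Similarly, $\D(K)$ denotes the ring of differential operators of a function field $K$ over $F$. Let
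$$\W_N=F[y_1,\ldots,y_N][\partial/\partial y_1,\ldots,\partial/\partial y_N]$$
be the Weyl algebra of scalar operators with polynomial coefficients, and $\Q_N$ its skew field of fractions. We determine which curves, and birationally which varieties, are spectra of commutative rings of such operators. All embeddings are unital and $F$-linear.

\begin{theo}
Let $g\geq1$ and $N=9g+4$. For every pair $(\Gamma,P_0)$ there are a polynomial vector field $\delta$ in $N$ variables and an embedding $\D(A)\to\W_N$ which takes a function $f\in A$ with a pole of order $\tau$ to an operator
$$L_f=\sum_{p=0}^{2\tau}u_p(y)\,\delta^p,\qquad u_p\in F[y],\quad u_{2\tau}\in F^*.$$
\end{theo}

By a place at infinity of a one-dimensional domain we mean a place of its fraction field over $F$ at which some element of the domain has a pole.

\begin{theo}
A finitely generated commutative $F$-domain of dimension one embeds in $\W_N$ for some $N$ if and only if it has exactly one place at infinity and this place has degree one.
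\end{theo}

\begin{theo}
Let $Z$ be a smooth proper irreducible variety of positive dimension over $F$, and $K=F(Z)$. The following conditions are equivalent:

(i) $Z$ has an $F$-point;

(ii) $K$ is the fraction field of a commutative subalgebra of some $\W_N$;

(iii) $K$ embeds in some $\Q_N$;

(iv) the skew field of fractions of $\D(K)$ embeds in some $\Q_N$.
\end{theo}

In particular, every irreducible complex variety is birational to the spectral variety of commuting scalar operators with polynomial coefficients. There is no classical analog of this statement, since only unirational fields embed in $F(y_1,\ldots,y_{2N})$. The substitution $y_i\mapsto T_i$, $\partial/\partial y_i\mapsto-n_iT_i^{-1}$, where $T_i$ shifts $n_i$ by one, turns all these operators into difference operators with polynomial coefficients.

\medskip
{\bf Remark}. Dixmier \cite{dix} found the first nonrational curve in $\W_1$. His operators belong to the higher rank theory of Krichever and Novikov \cite{kn80}, whose one-point difference version \cite{kn} is our starting point. Mironov \cite{mir} constructed special hyperelliptic spectral curves of every genus in $\W_1$, and Mokhov \cite{mokh} obtained examples of every rank. Every elliptic curve occurs in $\W_1$ \cite{mz}, and so does a generic curve of genus two \cite{dm}. For difference operators see \cite{mir06,mm}. We allow more variables, and then obtain all curves and all varieties; we know of no earlier result of this kind. For $\D(A)$ additional variables cannot be avoided. Indeed, Bell, Ingalls and Ramkumar \cite{bir} proved that an embedding between the skew fields of differential operators of two curves, over an algebraically closed field of characteristic zero, cannot decrease the genus.

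The proof uses several known ideas. The passage from a moving bundle to commuting scalar operators is that of \cite{kn80}. Our parameters are those of a finite rank two chain of modifications at $P_0$, as in \cite{kn}, and its steps follow the Hecke lines of \cite{nr}. Composing families of affine lines is Gromov's method \cite{gr}. The field $\delta$ is an isomonodromic flow; see \cite{moore} for the relation of such flows to string equations and \cite{kr} for curves of higher genus. The main new step is Lemma 3. It provides a family of bundles over a whole affine space which never meets the theta divisor and realizes every infinitesimal deformation with fixed determinant at every point. This is what makes the coefficients polynomial.

\medskip
Assume from now on that $g\geq1$. For a noetherian $F$-algebra $R$ put
$$V=R((z))^2,\qquad M=(A\otimes R)^2\subset V,\qquad \g=\slt(R((z))).$$
Set $\varepsilon_{2j}=k^j(0,1)^t$ and $\varepsilon_{2j+1}=k^j(1,0)^t$. Let $V_p$ consist of the series in the $\varepsilon_j$ with $j\leq p$. We give the matrices
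$$k^jE_{21},\qquad k^j(E_{11}-E_{22}),\qquad k^jE_{12}$$
the degrees $2j-1$, $2j$, $2j+1$, and denote by $\g_p$ the series with all terms of degree at most $p$. Then
$$\g_pV_q\subset V_{p+q},\quad[\g_p,\g_q]\subset\g_{p+q},\quad \partial_k\g_p\subset\g_{p-2},\quad z\,\slt(R[[z]])\subset\g_{-1}.$$
The matrix
$$\Lambda=\left(\begin{array}{cc}0&1\\k&0\end{array}\right)$$
has degree one, and $\Lambda\varepsilon_j=\varepsilon_{j+1}$.

A {\it loop} is a matrix $G\in SL_2(R[z,k])$. It defines a bundle $E$ of rank two and degree $2g-2$ on $\Gamma\times\operatorname{Spec}R$, with sections $M$ outside $P_0$ and $GV_{2g-1}$ on the formal disc at $P_0$. Thus
$$H^0(E)=M\cap GV_{2g-1},\qquad H^1(E)=V/(M+GV_{2g-1}),$$
and similarly for the other bundles below. We use base change in the following form: if one of the two cohomology groups vanishes on all geometric fibers, then it vanishes over $R$, while the other is projective and commutes with base change.

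Call $G$ {\it nonspecial} if $E$ has no cohomology, that is,
\begin{equation}\label{ns}
V=G^{-1}M\oplus V_{2g-1}.
\end{equation}
In this case the global sections of $E(P_0)$ generate it at $P_0$. An endomorphism vanishing at $P_0$ maps them into $H^0(E)=0$, so it is zero. Hence $H^0(\ad E(-P_0))=0$ on every fiber, where $\ad E$ is the bundle of traceless endomorphisms. By Riemann--Roch,
$$H_G=H^1(\ad E(-P_0))=\g\big/\big(G^{-1}\slt(A\otimes R)G+z\,\slt(R[[z]])\big)$$
is projective of rank $3g$. For a polynomial ring $R$ we have the Kodaira--Spencer map
$$\kappa:\Der_FR\to H_G,\qquad \eta\mapsto G^{-1}\eta(G).$$
Call $G$ {\it complete} at a point of $\operatorname{Spec}R$ if $\kappa$ is surjective there.

\begin{lem}
There is a nonspecial loop over $F$. For every nonspecial loop $G$ over $R$ there is $\lambda\in R$ such that $G\chi$ is nonspecial over $R[t,u]$, where
\begin{equation}\label{chi}
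\chi=(1-\lambda zE_{12})(1+tkE_{21})(1+uE_{12}).
\end{equation}
\end{lem}

{\bf Proof}. Over $\bar F$, take a general line bundle $\mathcal L$ of degree $g-1$. The bundle $\mathcal L\oplus\mathcal L^{-1}((2g-2)P_0)$ has no cohomology. Outside $P_0$ its determinant is trivial, so it is trivial there by Steinitz's theorem. Its lattice at $P_0$ is therefore $GV_{2g-1}$ for some $G\in SL_2(\bar F((z)))$. Write $G$ as a product of elementary matrices. Truncating their entries at a high power of $z$ does not change the lattice. The coefficients of the resulting Laurent polynomials range over an affine space, in which the nonspecial loops form a nonempty open set. This set has an $F$-point.

By (\ref{ns}), the module $V/(G^{-1}M+V_{2g-2})$ is free with basis $\varepsilon_{2g-1}$. Define $\lambda$ by the relation $\varepsilon_{2g}=\lambda\varepsilon_{2g-1}$ in this module. The last factor of (\ref{chi}) preserves $V_{2g-1}$, and the first two preserve $V_{2g-2}$. Consequently, over $R[t,u]$ the lattice $\chi V_{2g-1}$ is spanned by $V_{2g-2}$ and the vector
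$$\varepsilon_{2g-1}+t(\varepsilon_{2g}-\lambda\varepsilon_{2g-1}).$$
This vector has the same class as $\varepsilon_{2g-1}$. Hence $V=G^{-1}M\oplus\chi V_{2g-1}$.\eop

We shall twice need the following map, built from Broughton's polynomial \cite{br}:
\begin{equation}\label{sigma}
\sigma:\mathbb A^3\to\mathbb A^2,\qquad (a,b,c)\mapsto(p,q),\qquad p=1+a+a^2b,\quad q=a+cp.
\end{equation}
It is a submersion which omits the origin. Indeed, $dp$ vanishes nowhere. If $p\neq0$, then $\partial q/\partial c\neq0=\partial p/\partial c$. If $p=0$, then $q=a\neq0$ and $dp\wedge dq=a^2db\wedge da\neq0$. It follows that
$$Y=\left(\begin{array}{cc}p&1+ab\\q&1+c(1+ab)\end{array}\right)
\left(\begin{array}{cc}1&e\\0&1\end{array}\right)$$
defines a submersion $\mathbb A^4\to SL_2$.

\begin{lem}
There are nonspecial loops over polynomial rings which are complete outside closed subsets of arbitrarily large codimension.
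\end{lem}

{\bf Proof}. Lemma 1 gives a chain of nonspecial loops $G_n=G_{n-1}\chi_n$, $n=1,\ldots,m$. Here $G_0$ is defined over $F$, and $\chi_n$ has the form (\ref{chi}) with new variables $t_n,u_n$ and with $\lambda_n$ a polynomial in the earlier variables. Consider the nonspecial loop $G_mY$ on $\mathbb A^{2m+4}$.

Suppose that it is not complete at an $\bar F$-point. The values of $Y^{-1}dY$ span $\slt$. So the derivatives of $G_m$ fail to span $H^1(\ad E)$. By Serre duality there is a nonzero $\slt$-valued differential $\varphi$, regular outside $P_0$, such that
\begin{equation}\label{cov}
G_m^{-1}\varphi G_m\in\slt(\bar F[[z]])\,dz,\qquad
\operatorname{res}_{P_0}\operatorname{tr}(\varphi\;dG_m\,G_m^{-1})=0,
\end{equation}
where $d$ acts on the parameters. Write $G_n^{-1}\varphi G_n=\Phi_n\,dz$. We first show that $\Phi_0\in\g_1$.

Put $\langle\Phi,B\rangle=\operatorname{res}\operatorname{tr}(\Phi B)\,dz$, and consider the Lie algebras
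$$\mathfrak p=\g_0+\bar FE_{12}=\slt(\bar F[[z]]),\qquad \mathfrak p'=\g_0+\bar FkE_{21}.$$
The last factor of (\ref{chi}) normalizes $\mathfrak p$, and the first two normalize $\mathfrak p'$. Directly from the definitions,
\begin{align*}
\Phi\in\mathfrak p:&\qquad\langle\Phi,E_{12}\rangle=0,\qquad\langle\Phi,kE_{21}\rangle=0\iff\Phi\in\g_0;\\
\Phi\in\mathfrak p':&\qquad\langle\Phi,zE_{12}\rangle=0,\qquad\langle\Phi,E_{12}\rangle=0\iff\Phi\in\g_0.
\end{align*}
Each elementary factor $1+sB$ of $\chi_1\cdots\chi_m$ contributes $\langle\Phi,B\rangle\,ds$ to the residue in (\ref{cov}). Here $\Phi\,dz$ is the conjugate of $\varphi$ by the part of the product $G_m$ ending just before, or equally just after, this factor. Call $\langle\Phi,B\rangle$ the momentum of the factor.

Assume that $\Phi_n\in\mathfrak p$ and that all factors of $\chi_{n+1},\ldots,\chi_m$ have zero momentum. This holds for $n=m$. The $u_n$-factor has zero momentum, and the conjugate between the $t_n$- and $u_n$-factors lies in $\mathfrak p$. The coefficient of $dt_n$ in (\ref{cov}) is now just the momentum of the $t_n$-factor. It vanishes, so this conjugate lies in $\g_0$. Therefore $\Phi_{n-1}\in\mathfrak p'$, and the $\lambda_n$-factor has zero momentum. If $n>1$, the coefficient of $du_{n-1}$ gives $\langle\Phi_{n-1},E_{12}\rangle=0$, so $\Phi_{n-1}\in\g_0\subset\mathfrak p$. By descending induction $\Phi_0\in\mathfrak p'\subset\g_1$.

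Thus $\varphi$ belongs to a finite-dimensional space $S$ independent of $m$. In particular, $\deg\Phi_0\geq-C$ for a constant $C$ independent of $m$.

Conjugation by the first factor of (\ref{chi}) preserves the highest homogeneous component. Conjugation by each of the other two changes the degree by at most two. Hence $\deg\Phi_n\geq\deg\Phi_{n-1}-4$. Let $\Psi$ be the highest component of $\Phi_{n-1}$. The component of $\Phi_n$ of degree $\deg\Psi+1$ is a polynomial in $t_n,u_n$ with linear part
$$t_n[\Psi,kE_{21}]+u_n[\Psi,E_{12}]\neq0.$$
So, for fixed $\varphi$ and fixed earlier parameters, the degree rises at step $n$ unless $(t_n,u_n)$ lies on a curve.

Let $\nu$ be the number of steps at which it does not rise. Since $\deg\Phi_m\leq1$, we have $-C+(m-\nu)-4\nu\leq1$, that is, $\nu\geq(m-C-1)/5$. For each choice of these $\nu$ steps, the corresponding constructible subset of $\mathbb P(S)\times\mathbb A^{2m}$ has dimension at most $\dim S-1+2m-\nu$. The locus where $G_mY$ is not complete therefore has codimension at least $(m-C-1)/5-\dim S+1$, which tends to infinity with $m$.\eop

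\begin{lem}
There is a nonspecial loop over $R_0=F[y_1,\ldots,y_{6g+2}]$ which is complete at every point.
\end{lem}

{\bf Proof}. Put $r=6g+1$. By Lemma 2 there is a nonspecial loop $G$ on some $\mathbb A^n$, complete outside a closed set $\Sigma$ of codimension greater than $r$. We pull it back by a general affine linear map $\iota:\mathbb A^r\to\mathbb A^n$.

Let $J$ be the affine space of all such maps. The morphism
$$\mathbb A^r\times J\to\mathbb A^n\times\operatorname{Hom}(F^r,F^n),\qquad(x,\iota)\mapsto(\iota(x),d\iota)$$
is smooth. So the image of a general $\iota$ misses $\Sigma$. Over $\mathbb A^n\setminus\Sigma$, composition with $\kappa$ gives a smooth morphism to the total space of the vector bundle $\operatorname{Hom}(F^r,H_G)$. In this space the maps of rank $3g-j$ form a smooth stratum of codimension $j(3g+1+j)$. For $j\geq2$ the codimension exceeds $r$. By generic smoothness, for a general $\iota\in J(F)$ the loop $\iota^*G$ is complete outside a closed set $\Sigma'\subset\mathbb A^r$ which is empty or smooth of dimension $3g-1$.

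A general linear projection to $\mathbb A^{2e+1}$ restricts to a closed embedding on a smooth closed affine subvariety of dimension $e$. Here $2(3g-1)+1=r-2$. So, in suitable linear coordinates, $x_{r-1}$ and $x_r$ agree on $\Sigma'$ with polynomials in $x_1,\ldots,x_{r-2}$. After a triangular automorphism of $\mathbb A^r$ we have $\Sigma'\subset\{x_{r-1}=x_r=0\}$. By (\ref{sigma}), the map
$$\operatorname{id}\times\sigma:\mathbb A^{r-2}\times\mathbb A^3\to\mathbb A^r$$
is a submersion which misses $\Sigma'$. The pull-back of $\iota^*G$ by this map is the required loop.\eop

Fix this loop $G$. We next introduce a connection along $\Gamma$ with a singularity of Airy type at $P_0$. Put $K=F(\Gamma)$ and $\Omega=\Omega^1_{A/F}$. The differentials
\begin{equation}\label{forms}
\varphi\in\slt\otimes\Omega\otimes R_0,\qquad G^{-1}\varphi G\in\g_0\,dk
\end{equation}
are the global sections of a bundle $\mathcal F$ which contains $\ad E\otimes\Omega^1_\Gamma(P_0)$ with colength two. By Serre duality and the vanishing of $H^0(\ad E(-P_0))$, we have $H^1(\mathcal F)=0$ on every fiber. So $H^0(\mathcal F)$ is projective of rank $3g+2$, and it is free by the Quillen--Suslin theorem. Let $U_1dk,\ldots,U_{3g+2}dk$ be a basis. Since $H^1(\mathcal F)=0$, there is also $U_0dk\in\slt\otimes\Omega\otimes R_0$ with
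$$G^{-1}U_0G+G^{-1}\partial_kG-\Lambda\in\g_0.$$

Let $R=R_0[w_1,\ldots,w_{3g+2}]$. This is a polynomial ring in $N=9g+4$ variables. Set
\begin{equation}\label{conn}
\nabla=\partial_k+U,\qquad U=U_0+\sum_iw_iU_i.
\end{equation}
Then $G^{-1}\nabla G=\partial_k+\hat U$ with $\hat U\in\Lambda+\g_0$. Moreover, $b\nabla$ preserves $M$ whenever $b\partial_k\in\Der_FA$.

Let $R'$ be $R$ or its fraction field, and let $\xi$ be a derivation of $R'$ with $\xi(F)\subset F$. Derivations which are nonzero on $F$ are needed only for Theorem 3(iv). Extend $\xi$ to $K\otimes R'$ by $\xi(k)=0$. The extension commutes with $\partial_k$ and acts coefficientwise on expansions in $z$. Since $A$ is smooth over $F$, the derivation $\xi|_F$ extends to $A$. In other words, $\xi+h\partial_k$ preserves $A$ for some $h\in K$. If $\xi|_F=0$, we take $h=0$.

An operator $\nabla_\xi=\xi+X$ with $X\in\slt(K\otimes R')$ will be called {\it admissible of type} $c\in\{0,1\}$ if

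(a) $[\nabla_\xi,\nabla]=0$;

(b) $\nabla_\xi+h\nabla$ preserves $M=(A\otimes R')^2$;

(c) $G^{-1}\nabla_\xi G=\xi+\hat X$ with $\hat X\in c\,\hat U+\g_{-1}$.

\noindent Condition (b) does not depend on the choice of $h$.

\begin{lem}
For either value of $c$, every derivation of $F$ extends to a derivation $\xi$ of $R$ which has an admissible operator of type $c$.
\end{lem}

{\bf Proof}. Start with any extension $\xi$ and with $X=-hU$, so that (b) holds. We may add to $\nabla_\xi$ any $\eta+B$ with $\eta\in\Der_FR$ and $B\in\slt(A\otimes R)$. This preserves (b) and adds $G^{-1}\eta(G)+G^{-1}BG$ to $\hat X$. The loop is complete at every point, so $\kappa$ is a surjection of $R$-modules. Hence we can achieve $\hat X-c\hat U\in z\,\slt(R[[z]])$, which gives (c).

The commutator $\Theta=[\nabla_\xi,\nabla]$ is a traceless matrix. For $b\partial_k\in\Der_FA$ we have
$$[\nabla_\xi+h\nabla,\,b\nabla]=b\Theta+b'\nabla,\qquad b'\partial_k=[\xi+h\partial_k,\,b\partial_k]\in\Der_FA.$$
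So $b\Theta$ preserves $M$, and $\Theta\,dk$ is regular outside $P_0$. At $P_0$,
$$G^{-1}\Theta G=\xi\hat U-\partial_k\hat X-[\hat U,\hat X-c\hat U]\in\g_0.$$
Thus $\Theta\,dk$ satisfies (\ref{forms}) over $R$, and $\Theta=\sum f_iU_i$ with $f_i\in R$. By (\ref{conn}), $[\partial/\partial w_i,\nabla]=U_i$. Subtracting $\sum f_i\,\partial/\partial w_i$ from $\nabla_\xi$ therefore gives (a). It preserves (b) and (c), because $G$ does not depend on the $w_i$.\eop

{\bf Proof of Theorem 1}. Apply Lemma 4 to the zero derivation of $F$, with $c=1$. We get a polynomial vector field $\delta\in\Der_FR$ and an $A$-linear operator $\nabla_\delta$ on $M$. Let $\mathcal S=R[\partial]$ be the Ore ring with relations $\partial r=r\partial+\delta(r)$. It acts on $M$, with $\partial$ acting as $\nabla_\delta$.

By (\ref{ns}) there is a unique $\psi\in M$ with $G^{-1}\psi\in\varepsilon_{2g}+V_{2g-1}$. Since $\hat X\in\Lambda+\g_0$,
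$$G^{-1}\nabla_\delta^{\,j}\psi\in\varepsilon_{2g+j}+V_{2g+j-1},\qquad j\geq0.$$
These vectors form an $R$-basis of $V/V_{2g-1}\cong G^{-1}M$. Hence $M$ is a free $\mathcal S$-module with the single generator $\psi$.

The functions $f\in A$ and the operators $b\nabla$, $b\partial_k\in\Der_FA$, define an action of $\D(A)$ on $M$. By (a) it commutes with $\mathcal S$. The equation
$$\theta\psi=\ell(\theta)\psi,\qquad\theta\in\D(A),$$
therefore defines an anti-homomorphism $\ell:\D(A)\to\mathcal S$. If $f=f_0k^\tau+\ldots$ with $f_0\neq0$, the highest term of $G^{-1}f\psi$ is $f_0\varepsilon_{2g+2\tau}$. So $\ell(f)=f_0\partial^{2\tau}+\ldots$.

Map $\mathcal S$ to $\W_N$ by $\partial\mapsto\delta$, and then take the formal transpose. Transposition reverses products, fixes $R$, and sends $\delta$ to $-\delta-\operatorname{div}\delta$. We obtain a unital homomorphism $\D(A)\to\W_N$ of the required form. It is injective because the ring of differential operators on a smooth connected affine curve is simple.\eop

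The same argument applies over the fraction field of $R$, to any $F$-linear $\delta$ with an admissible operator of type one. In particular, the image of $\ell(f)$ under $\partial\mapsto\delta$ is then nonzero for $f\neq0$.

\medskip
{\bf Proof of Theorem 2}. A domain with a single place at infinity, of degree one, lies in its normalization, which has the form $A(\Gamma,P_0)$. For $g=0$ this is a polynomial ring, and for $g\geq1$ Theorem 1 applies.

Conversely, order the monomials $y^\alpha(\partial/\partial y)^\beta$ by total degree and then lexicographically. Leading exponents add under multiplication in $\W_N$, so they define a valuation $v$ of $\Q_N$. Its residue field is $F$: if $a,b\in\W_N$ have the same leading exponent, then $a-\mu b$ is zero or has a smaller one for some $\mu\in F$. Every nonscalar element of $\W_N$ has a pole for $v$.

Let $B\subset\W_N$ be a finitely generated commutative domain of dimension one. The restriction of $v$ to its fraction field is a place $P_0$ of degree one, at which all nonscalar elements of $B$ have poles. Suppose that $P$ is another place at infinity. By Riemann--Roch, the conductor of $B$ in its normalization contains a nonconstant function whose only pole is $P$. This function lies in $B$ and is regular at $P_0$, a contradiction.\eop

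For Theorem 3(iv) we need several admissible operators which commute.

\begin{lem}
Let $\partial_1,\ldots,\partial_e$ be commuting derivations of $F$, and $R'$ the fraction field of $R$. There are derivations $\xi_0,\ldots,\xi_e$ of $R'$, extending $0,\partial_1,\ldots,\partial_e$, with admissible operators $\nabla_0,\ldots,\nabla_e$ of types $1,0,\ldots,0$, such that $[\xi_i,\xi_j]=0$ and $[\nabla_i,\nabla_j]=0$.
\end{lem}

{\bf Proof}. First, an admissible operator $X$ of type zero with $\xi=0$ is zero. Indeed, $\det X=\det\hat X$ is regular outside $P_0$ and vanishes at $P_0$. So it is zero, and $\hat X^2=0$. If $\hat X\neq0$, the equation $\partial_k\hat X+[\hat U,\hat X]=0$ shows that its highest component commutes with $\Lambda$. That component is then a nonzero multiple of a power of $\Lambda$, which contradicts $\hat X^2=0$.

Let $\mathfrak k\subset\Der_FR'$ consist of the derivations which have an admissible operator of type zero. It is an $R'$-subspace. Choose a subset $I$ of the $N$ coordinates such that evaluation on them is a bijection $\mathfrak k\to(R')^I$. Take $\xi_i,\nabla_i$ from Lemma 4. By adding elements of $\mathfrak k$ with their operators, we arrange that every $\xi_i$ kills the coordinates in $I$.

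Let $i\neq j$. The derivation $\eta=[\xi_i,\xi_j]$ is $F$-linear. We claim that $[\nabla_i,\nabla_j]$ is admissible of type zero. Condition (a) follows from the Jacobi identity. For (b), write $[\xi_i+h_i\partial_k,\xi_j+h_j\partial_k]=\eta+h\partial_k$. Then
$$[\nabla_i,\nabla_j]+h\nabla=[\nabla_i+h_i\nabla,\nabla_j+h_j\nabla]$$
preserves $M$. For (c), note that
$$\hat X=\xi_i\hat X_j-\xi_j\hat X_i+[\hat X_i,\hat X_j]\in\g_0,$$
since one of $\hat X_i,\hat X_j$ lies in $\g_{-1}$, and the other in $\g_{-1}$ or $\Lambda+\g_0$. By (a), $\eta\hat U=\partial_k\hat X+[\hat U,\hat X]$. The terms of degree one show that the component of $\hat X$ of degree zero commutes with $\Lambda$. It is a multiple of $E_{11}-E_{22}$, so it vanishes. This proves the claim.

Thus $\eta\in\mathfrak k$. It kills the coordinates in $I$, so $\eta=0$. By the first paragraph, $[\nabla_i,\nabla_j]=0$.\eop

{\bf Proof of Theorem 3}. Each of (ii) and (iv) implies (iii). If (iii) holds, the valuation $v$ from the proof of Theorem 2 restricts to a valuation of $K$ with residue field $F$. Its center on the proper variety $Z$ is an $F$-point.

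Assume (i). Let $x_1,\ldots,x_d$ be regular parameters at an $F$-point. Put $s_i=x_i/x_d$ and $F'=F(s_1,\ldots,s_{d-1})$. The order of vanishing at the point is a discrete valuation of $K$ which is trivial on $F'$ and has residue field $F'$. Hence $K=F'(\Gamma)$ for a smooth projective geometrically connected curve $\Gamma$ over $F'$ with an $F'$-point $P_0$. If its genus is zero, $K$ is purely transcendental over $F$, and (ii) and (iv) are clear. Otherwise we apply the preceding constructions over the ground field $F'$.

Let $f_1,\ldots,f_n$ generate $A$ over $F'$. Theorem 1 embeds $A$ in $\W_N\otimes_FF'$. Let $p\in F[s]$ be a common denominator of the $L_{f_j}$. Then $F[s,pf_1,\ldots,pf_n]$ embeds in $\W_N[s]\subset\W_{N+d-1}$, and its fraction field is $K$. This proves (ii).

For (iv), apply Lemma 5 to the derivations $\partial/\partial s_i$ of $F'$. The field $R'$ is purely transcendental over $F$ of degree $N+d-1$. So $\Q=\Q_{N+d-1}$ contains $R'$ and all the $\xi_i$. Form $\mathcal S=R'[\partial]$ using $\delta=\xi_0$, and map it to $\Q$ by $\partial\mapsto\xi_0$. As in the proof of Theorem 1, $M=(A\otimes_{F'}R')^2$ is free of rank one over $\mathcal S$. Therefore
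$$\mathcal M=\Q\otimes_{\mathcal S}M$$
is a one-dimensional left vector space over $\Q$. Every nonzero $f\in A$ acts on it by a nonzero, hence invertible, endomorphism. It follows that
$$\mathcal M=\Q\otimes_{\mathcal S}(M\otimes_AK).$$

The operators $\nabla$ and $\nabla_i$ act on $M\otimes_AK$. For $f\in K$ and $1\leq i<d$ define
\begin{gather*}
f(q\otimes m)=q\otimes fm,\qquad D_0(q\otimes m)=q\otimes\nabla m,\\
D_i(q\otimes m)=q\otimes\nabla_im-q\xi_i\otimes m.
\end{gather*}
The first two maps are well defined because $f$ and $\nabla$ commute with $\mathcal S$. The third is well defined because $[\nabla_i,r]=\xi_i(r)=[\xi_i,r]$ for $r\in R'$, while $[\nabla_i,\nabla_0]=0$ and $[\xi_i,\xi_0]=0$. All three are $\Q$-linear. By (a) and Lemma 5 the operators $D_0,\ldots,D_{d-1}$ commute. Moreover,
$$[D_0,f]=\partial f/\partial k,\qquad[D_i,f]=\partial f/\partial s_i,$$
where the derivatives refer to the transcendence basis $k,s_1,\ldots,s_{d-1}$ of $K$ over $F$.

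These are the defining relations of $\D(K)$. We obtain a homomorphism from $\D(K)$ to $\operatorname{End}_{\Q}\mathcal M\cong\Q^{\rm op}$, and $\Q^{\rm op}\cong\Q$ by transposition. Since $\D(K)$ is a simple Ore domain, the homomorphism is injective and extends to its skew field of fractions.\eop

{\bf Example}. The mechanism is already visible for $g=0$. Take $G=1$, $U=X=\Lambda+yE_{21}$, $\delta=\partial_y$ and $\psi=\varepsilon_0$. Then $k\psi=(\nabla_\delta^2-y)\psi$ and $\nabla\psi=\nabla_\delta\psi$. After transposition we get the Airy substitution $k\mapsto\partial_y^2-y$, $\partial_k\mapsto-\partial_y$.

Now let $\Pi\in F[x]$ be any squarefree polynomial of degree $2g+1\geq3$. Apply Theorem 1 to the functions $x,w$ and the vector field $2w\,\partial_x$ on the curve $w^2=\Pi(x)$. It gives operators $L_1,L_2,L_3\in\W_{9g+4}$, of orders $4$, $4g+2$ and $4g+1$ in $\delta$, such that
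$$[L_1,L_2]=0,\quad L_2^2=\Pi(L_1),\quad[L_3,L_1]=2L_2,\quad[L_3,L_2]=\Pi'(L_1).$$
For $F=\mathbb C$, the restrictions of $L_1,L_2$ to a trajectory of $\delta$ are commuting ordinary differential operators of rank two. By Theorem 2, for squarefree $\Pi$ of positive even degree the first two equations have only scalar solutions in every Weyl algebra.

\medskip
{\bf Remark}. The number $9g+4$ is what the proof gives, and we do not claim that it is minimal or that the commutative rings obtained are maximal. In particular, these theorems do not decide which curves occur for operators in a single variable.

\end{document}
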